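\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\calA}{{\cal A}}
\newcommand{\calF}{{\cal F}}
\newcommand{\opt}{{\textit{opt}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\mycase}[1]{\mbox{\underline{Case #1}:}}

\title{Tight Bounds for Incremental Frequency Allocation\\
in Bipartite and $\xi$-Colorable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In incremental frequency allocation, requests arrive one by one at the vertices
of a known graph. Each must immediately receive a frequency that is not in use at
its own vertex or at any neighbor, and the goal is to use few frequencies
overall. For bipartite graphs, Chrobak, Je\.z and Sgall placed the optimal
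asymptotic competitive ratio between $10/7\approx1.428$ and
$(18-\sqrt5)/11\approx1.433$. For $\xi$-colorable graphs, the best known upper
bound was $(\xi+1)/2$.

We show that the optimal ratio for bipartite graphs is exactly $10/7$ and, more
generally, that for every $\xi\ge2$ the optimal ratio for $\xi$-colorable graphs
is exactly $(3\xi^2-2)/(6\xi-5)$. It is attained by a deterministic algorithm
that looks only at the requested vertex and the loads of its neighbors. The
matching lower bound holds for randomized algorithms, even on triangle-free
graphs. We also show that for $\xi$-colorable graphs the optimal deterministic
absolute ratio is $(\xi+1)/2$, and that the optimal ratio becomes $\xi$ if
requests may depart.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\paragraph{Static frequency allocation.}
Let $G$ be a graph whose vertices are the cells of a wireless network and whose
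edges join cells that interfere. Each vertex $u$ has a \emph{load} $\ell_u$, the
number of its requests. An allocation gives each vertex $u$ a set of $\ell_u$
frequencies, so that adjacent vertices get disjoint sets. We write $\opt$ for the
least number of distinct frequencies in an allocation. Computing $\opt$ is
\textsf{NP}-hard already for networks of hexagonal cells~\cite{MR}.

\paragraph{Incremental frequency allocation.}
In the incremental problem the graph is known from the start, but the requests
come one at a time, and each is given its frequency irrevocably on arrival. An
algorithm is \emph{$R$-competitive} if there is a constant $\lambda$ such that it
uses at most $R\cdot\opt+\lambda$ frequencies on every request sequence. For a
randomized algorithm, this bound is required of the expected number of
frequencies on each fixed sequence. Competitive ratios are asymptotic in this
sense unless we call them \emph{absolute}, which means that $\lambda=0$.

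For paths the optimal ratio is $4/3$~\cite{CCYZZ,CS}. Chan et al.~\cite{CCYZ}
showed that for hexagonal-cell graphs it lies between $1.5$ and $1.9126$. They
also gave an algorithm with absolute ratio $(\xi+1)/2$ for any graph with a given
$\xi$-coloring. The work closest to ours is that of Chrobak, Je\.z and
Sgall~\cite{CJS}, who proved that the optimal ratio for bipartite graphs lies
between $10/7$ and $(18-\sqrt5)/11$. They asked for the exact value, and for
better bounds on graphs with more color classes. As far as we know, neither
question has seen progress since; see also the overview in~\cite{CFL14}.

\paragraph{Our contribution.}
We settle both questions. For every $\xi\ge2$, the optimal competitive ratio for
$\xi$-colorable graphs is
\[
 R_\xi\;=\;\frac{3\xi^2-2}{6\xi-5}
 \;=\;\frac{\xi}{2}+\frac5{12}+\frac1{12(6\xi-5)} .
\]
Thus $R_2=10/7$, $R_3=25/13$ and $R_4=46/19$. The upper bound
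(Theorem~\ref{thm:upper}) is achieved by a deterministic algorithm with
$\lambda=4\xi$. The lower bound (Theorem~\ref{thm:lower}) applies to randomized
algorithms, and for each $R<R_\xi$ it is witnessed by one finite triangle-free
graph, whatever the additive constant. For $\xi=2$ the lower bound for
deterministic algorithms is that of~\cite{CJS}, and the gap is closed by the new
algorithm. For $\xi\ge3$ both bounds are new.

We work with the set families, called F-systems, that were introduced
in~\cite{CJS}. Our algorithm also inherits from that paper the division of
frequencies into private ones and two kinds of shared ones. The gain comes from
releasing the two kinds at different load thresholds, where~\cite{CJS} uses the
golden ratio for both.

The lower bound needs two further ideas. It was pointed out in~\cite{CJS} that
for $\xi\ge3$ the reduction from algorithms to F-systems breaks down, because the
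optimum is no longer determined by local loads. We restore it with a graph in
which the requested vertices always induce a forest, although the algorithm has
to behave as if all conflicts were present. We then bound the usefulness of each
single frequency, summed over all scales of loads. This turns the lower bound into
an inequality in two real variables, which has to be checked at eleven points.

\paragraph{Other related work.}
The absolute ratio $(\xi+1)/2$ was known to be optimal for
$\xi=2,3$~\cite{CCYZZ,CCYZ}. The \emph{dynamic} version of the problem, in which
requests also depart, has been studied on paths in~\cite{CCYZZ,CS,CFL13}. Our
forest construction gives tight bounds for $\xi$-colorable graphs in both of
these settings, for all $\xi$ (Section~\ref{sec:other}).

The construction itself is a variant of Zykov's triangle-free
graphs~\cite{Zykov}. That forests are hard to color online goes back to
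Bean~\cite{Bean}. The idea of embedding all the moves of an adversary in one fixed
graph appears in the lower bounds of Bartal, Fiat and Leonardi~\cite{BFL} and in
the game graphs of Krawczyk and Walczak~\cite{KW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We fix $\xi\ge2$ and put $n=\xi-1$. We write $[r]=\{1,\dots,r\}$ and
$x^+=\max(x,0)$. As in~\cite{CCYZ}, a $\xi$-colorable graph is given together with
a partition of its vertices into independent sets, which we call \emph{classes}
and index by $c\in[\xi]$.

Let $m_u$ be the largest load of a neighbor of $u$, with $m_u=0$ if $u$ is
isolated, and let $\omega=\max_u(\ell_u+m_u)$. Then
\begin{equation}\label{eq:opt}
 \opt\ge\omega,\quad\text{with equality if the vertices of positive load induce a
 bipartite graph.}
\end{equation}
The inequality is clear. The case of equality is well known~\cite{CCYZZ,CS}: serve
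one side of the bipartition with initial segments of $[\omega]$, and the other
side with final segments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Competitive F-Systems}\label{sec:systems}

The following definition is that of~\cite{CJS}, with $\xi$ classes in place of
two. An \emph{F-system} is a family $\calF=\{F^c_{t,k}\}$ of finite sets of
frequencies, indexed by $c\in[\xi]$ and integers $1\le k\le t$, such that
\begin{description}
\item{(F1)} $|F^c_{t,k}|\ge k$, and
\item{(F2)} $F^c_{t,k}\cap F^{c'}_{t',k'}=\emptyset$ whenever $c\ne c'$ and
 $k+k'\le\max(t,t')$.
\end{description}
For any family indexed in this way and any real $x$, let $U_x$ be the union of its
sets $F^c_{t,k}$ with $t\le x$. An F-system is \emph{$R$-competitive with constant
$\lambda$} if $|U_t|\le Rt+\lambda$ for all integers $t\ge1$.

The passage from F-systems to algorithms is as in~\cite{CJS}, except that we use a
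local quantity in place of the current optimum.

\begin{lemma}\label{lem:to-alg}
If there is an $R$-competitive F-system with constant $\lambda$, then there is a
deterministic incremental algorithm that uses at most $R\cdot\opt+\lambda$
frequencies on every $\xi$-colorable graph.
\end{lemma}

\begin{proof}
Suppose that a request arrives at a vertex $u$ of class $c$. Let $k=\ell_u$,
counting the new request, and let $t=k+m_u$. The algorithm assigns a frequency
from $F^c_{t,k}$ that is not yet used at $u$. By (F1) there is one. Any frequency
held by a neighbor of $u$ was taken from some $F^{c'}_{t',k'}$ with $c'\ne c$ and
$k'\le m_u$. Then $k+k'\le t$, so by (F2) it differs from the new frequency.
By~\eqref{eq:opt} we always have $t\le\opt$, so only frequencies from $U_{\opt}$
are used.
\end{proof}

For the opposite direction we need a graph that hides its conflicts from the
optimum but not from the algorithm.

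\paragraph{The layered graph.}
Let $H$ be a $\xi$-colorable graph on the vertex set $[L]$, and let $d\ge1$ be an
integer. Put $r_i=(d+1)^{L-i}$. We build a graph $G(H,d)$ in layers
$V_1,\dots,V_L$. The layer $V_i$ consists of all triples $(i,a,X)$, where
$a\in[r_i]$ and $X$ is an independent set of the graph built so far that is
contained in $\bigcup\{V_j: j<i,\ ij\in E(H)\}$. The neighbors of $(i,a,X)$ in
lower layers are the elements of $X$, and there are no edges inside a layer. This
graph is finite. It is $\xi$-colorable, since $V_i$ can be given the color of $i$
in $H$. It is triangle-free, since each $X$ is independent.

Next we choose, at random, $r_i$ \emph{active} vertices
$u_{i,1},\dots,u_{i,r_i}$ in each layer $V_i$. As $d\sum_{i>j}r_i<r_j$, we can fix
for each $j$ pairwise disjoint $d$-element sets $B_j(i,a)\subseteq[r_j]$, one for
every $i>j$ and $a\in[r_i]$. Let $\sigma_1,\dots,\sigma_L$ be independent uniformly
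random permutations of $[r_1],\dots,[r_L]$. For $i=1,\dots,L$ in turn, define
\[
 u_{i,a}=(i,a,X_{i,a}),\qquad
 X_{i,a}=\{u_{j,\sigma_j(b)}:\ j<i,\ ij\in E(H),\ b\in B_j(i,a)\}.
\]
No vertex belongs to two of the sets $X_{i,a}$. Hence $X_{i,a}$ is independent: if
two of its elements were adjacent, the lower one would also belong to the set $X$
of the higher one. So $u_{i,a}$ is indeed a vertex of $V_i$. The active vertices
have the following properties.
\begin{description}
\item{(A1)} They induce a forest, because each has at most one active neighbor in
 the higher layers.
\item{(A2)} Those in layers $1,\dots,j$ are determined by
 $\sigma_1,\dots,\sigma_{j-1}$. Given these permutations, for every $i>j$ with
 $ij\in E(H)$ and every $a$, the neighbors of $u_{i,a}$ in $V_j$ form a uniformly
 random $d$-element subset of the active vertices of $V_j$.
\end{description}

\begin{lemma}\label{lem:from-alg}
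For every integer $T\ge1$ and every $\eta>0$ there is a finite triangle-free
$\xi$-colorable graph $G$ with the following property. Suppose that a possibly
randomized algorithm $\calA$ is $R$-competitive on $G$ with additive constant
$\lambda\ge0$. Then for every integer $N\ge1$ there are random finite sets
$F^c_{t,k}$, for $c\in[\xi]$ and $1\le k\le t\le T$, that always satisfy
{\rm(F2)}, and for which
\begin{align}
 \E\,|U_t|&\le RNt+\lambda, \label{eq:budget}\\
 \E\,\bigl(Nk-|F^c_{t,k}|\bigr)^+&\le\eta\,(RNT+\lambda). \label{eq:deficit}
\end{align}
If $\calA$ is deterministic, then $|U_t|\le RNt+\lambda$ holds in every outcome.
\end{lemma}

\begin{proof}
List the triples $(c,t,k)$ with $t\le T$ as $(c_i,t_i,k_i)$, $i\in[L]$, so that
$t_1\le\dots\le t_L$. Join $i$ and $j$ in $H$ if $c_i\ne c_j$ and
$k_i+k_j\le\max(t_i,t_j)$. Put $\eps=\min(\eta,1)/2$, choose $d$ with
$L(1-\eps)^d\le\eta/2$, and let $G=G(H,d)$.

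Requests are issued in rounds $i=1,\dots,L$. In round $i$ we issue $Nk_i$ requests
at each of $u_{i,1},\dots,u_{i,r_i}$, in this order. After round $i$, the total
load of any edge, and the load of any vertex, is at most $Nt_i$. By (A1)
and~\eqref{eq:opt}, the optimum at that moment is at most $Nt_i$. Let $A_t$ be the
set of frequencies that $\calA$ uses in the rounds $i$ with $t_i\le t$. The
request sequence does not depend on the random choices of $\calA$, so
$\E|A_t|\le RNt+\lambda$. For deterministic $\calA$ this holds without the
expectation.

Let $\pi_i(f)$ be the fraction of the active vertices of $V_i$ that receive
frequency $f$, so that $\sum_f\pi_i(f)=Nk_i$. Define
\[
 Y_i=\{f:\pi_i(f)\ge\eps\},\qquad
 F_i=Y_i\setminus\bigcup_{j<i,\ ij\in E(H)}Y_j,
\]
and let $F^{c_i}_{t_i,k_i}=F_i$. Property (F2) holds by the definition of $H$.
Since $U_t\subseteq A_t$, we also have~\eqref{eq:budget} and the last claim of the
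lemma.

It remains to prove~\eqref{eq:deficit}. A frequency outside $F_i$ either has
$\pi_i(f)<\eps$ or lies in one of the removed sets $Y_j$. Therefore
\begin{equation}\label{eq:split}
 \bigl(Nk_i-|F_i|\bigr)^+\;\le\;\eps|A_T|+
 \sum_{j<i,\ ij\in E(H)}\ \sum_{f\in Y_j}\pi_i(f).
\end{equation}
Fix one such $j$, and condition on $\sigma_1,\dots,\sigma_{j-1}$ and on the random
choices of $\calA$. This determines the frequencies assigned in round $j$, and
hence $Y_j$. A vertex $u_{i,a}$ can receive $f\in Y_j$ only if none of its $d$
neighbors in $V_j$ holds $f$. By (A2), this has probability at most $(1-\eps)^d$.
So the inner sum in~\eqref{eq:split} has expectation at most
$(1-\eps)^d\,\E|Y_j|\le(1-\eps)^d\,\E|A_T|$. The right-hand side
of~\eqref{eq:split} thus has expectation at most $\eta\,\E|A_T|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Upper Bound}\label{sec:upper}

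By Lemma~\ref{lem:to-alg}, our task is to construct an $R_\xi$-competitive
F-system. Throughout this section we write $m=t-k$.

\paragraph{Intuitions.}
The set $F^c_{t,k}$ serves a vertex of load $k$ whose neighbors have loads at most
$m$. Think of a frequency as being released when $t$ reaches some value $s$, and
as having a threshold for each class. Once it is released, a vertex may take it if
its own load has reached the threshold of its class, and $m$ is below the
thresholds of all other classes. This rule never creates a conflict. Lowering a
threshold helps one class and hinders the others.

As in~\cite{CJS}, we use three kinds of frequencies. A \emph{private} frequency
serves one class only. An \emph{owned} frequency has threshold $s/2$ for one class,
its owner, and threshold $s$ for the other classes, which can borrow it. A
\emph{symmetric} frequency has threshold $2s/3$ for all classes. (In~\cite{CJS}
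both $s/2$ and $2s/3$ are replaced by $s/\phi$, where $\phi$ is the golden ratio.)
Now fix $t$ and let $k$ grow from $t/2$ to $t$. The number of available
frequencies owned by the class of the vertex grows at a constant rate. The number
of symmetric ones grows at a constant rate up to $k=2t/3$, and at half that rate
afterwards. Borrowing begins exactly at $k=2t/3$ and can make up the loss. So the
three kinds can be mixed to supply $k$ frequencies, with no surplus beyond
rounding, on the whole range $t/2\le k\le t$.

\paragraph{Construction of an $R_\xi$-competitive F-system.}
Take pairwise disjoint infinite sequences of frequencies $P^1,\dots,P^\xi$
(private), $S$ (owned) and $Q$ (symmetric). For real $x\ge0$, let $P^c_x$, $S_x$
and $Q_x$ be the sets of the first $\lfloor x\rfloor$ terms of these sequences. The
$i$th term of $S$ is owned by the class $c$ with $c\equiv i\pmod\xi$. Let $S^c_x$
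consist of the elements of $S_x$ owned by $c$, and let
$\bar S^c_x=S_x\setminus S^c_x$. Put
\[
 D=6n+1=6\xi-5,\qquad \alpha=\frac{3n}{D},\qquad \beta=\frac{\xi}{D},\qquad
 \rho=\frac{n}{D},
\]
and define
\begin{equation}\label{eq:system}
 F^c_{t,k}=P^c_{\alpha t+4}
 \;\cup\;\bigl(S^c_{\beta\min(t,2k)}\setminus S^c_{\beta m}\bigr)
 \;\cup\;\bigl(\bar S^c_{\beta k}\setminus\bar S^c_{2\beta m}\bigr)
 \;\cup\;\bigl(Q_{\rho\min(2t,3k)}\setminus Q_{3\rho m}\bigr).
\end{equation}

We first count the frequencies. The set $U_t$ is contained in
$\bigcup_cP^c_{\alpha t+4}\cup S_{\beta t}\cup Q_{2\rho t}$, so
\[
 |U_t|\;\le\;(\xi\alpha+\beta+2\rho)\,t+4\xi
 \;=\;\frac{3n\xi+\xi+2n}{D}\,t+4\xi\;=\;R_\xi t+4\xi .
\]

To check (F2), let $c\ne c'$ and $k+k'\le\max(t,t')$. We may assume that
$t'\le t$, and then $k'\le m$. Consider any $f\in F^{c'}_{t',k'}$. If $f$ is
private, it is not used by class $c$. If $f$ is symmetric, it lies in
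$Q_{3\rho k'}\subseteq Q_{3\rho m}$. If $f$ is owned by $c'$, it lies in
$S^{c'}_{2\beta k'}\subseteq\bar S^c_{2\beta m}$. If $f$ has any other owner, it
lies in $S_{\beta k'}\subseteq S^c_{\beta m}\cup\bar S^c_{2\beta m}$. In each case
\eqref{eq:system} shows that $f\notin F^c_{t,k}$.

We turn to (F1). For $0\le a\le b$, the number of integers in $(a,b]$ differs from
$b-a$ by less than $1$, and the number of those congruent to $c$ modulo $\xi$
differs from $(b-a)/\xi$ by less than $1$. So the four disjoint parts
of~\eqref{eq:system} have sizes strictly greater than
\[
 \frac{3nt}{D}+3,\qquad \frac{(\min(t,2k)-m)^+}{D}-1,\qquad
 \frac{n(k-2m)^+}{D}-2,\qquad \frac{n(\min(2t,3k)-3m)^+}{D}-1,
\]
respectively. Hence $|F^c_{t,k}|>\Phi/D-1$, where
\[
 \Phi=3n(k+m)+(\min(t,2k)-m)^++n(k-2m)^++n(\min(2t,3k)-3m)^+ .
\]
As $|F^c_{t,k}|$ is an integer, it suffices to show that $\Phi\ge Dk$. There are
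three cases.
\begin{description}
\item{\mycase{1}} $k\ge2m$. Here $t\le2k$ and $2t\le3k$, so
\[
 \Phi=3n(k+m)+k+n(k-2m)+n(2k-m)=(6n+1)k .
\]
\item{\mycase{2}} $m\le k<2m$. Here $t\le2k$ and $3k<2t$, so
\[
 \Phi=3n(k+m)+k+3n(k-m)=(6n+1)k .
\]
\item{\mycase{3}} $k<m$. Here $2k<t$, so
\[
 \Phi\ge3n(k+m)+(2k-m)=(3n+2)k+(3n-1)m\ge(6n+1)k .
\]
\end{description}
Thus~\eqref{eq:system} is an $R_\xi$-competitive F-system with constant $4\xi$,
and Lemma~\ref{lem:to-alg} gives the following.

\begin{theorem}\label{thm:upper}
For every $\xi\ge2$ there is a deterministic incremental algorithm that uses at
most $R_\xi\cdot\opt+4\xi$ frequencies on $\xi$-colorable graphs, where
$R_\xi=(3\xi^2-2)/(6\xi-5)$. In particular, $\frac{10}{7}\opt+8$ frequencies
suffice on bipartite graphs.
\end{theorem}

If frequencies are numbered $1,2,\dots$ in the order in which they enter
$U_1\subseteq U_2\subseteq\cdots$, then the same bound holds for the largest
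frequency used. This numbering does not depend on the input.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Lower Bound}\label{sec:lower}

We now show that no ratio below $R_\xi$ is possible. The idea is that in any
family satisfying (F2), every frequency obeys a threshold rule like the one in
Section~\ref{sec:upper}. We pay a frequency for each set $F^c_{t,k}$ that contains
it, at a rate that depends on $k$ and on the ratio $(t-k)/k$. The rates are chosen
so that a frequency released at time $s$ earns at most a constant times $1/s$,
whatever its thresholds. Comparing the total payment with the number of released
frequencies gives the bound.

We use only the ratios in $\Gamma=\{0,\frac12,\frac34,1\}$. (The proof for $\xi=2$
in~\cite{CJS} uses the ratios $0,\frac12,1$, in a recurrence over doubling
scales.) Define weights $w_\gamma$, $\gamma\in\Gamma$, and a constant $C$ by
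\[
\begin{array}{c|cccc|c}
 & w_0 & w_{1/2} & w_{3/4} & w_1 & C\\ \hline
 n=1 & 2 & 2 & 0 & 1 & 7\\
 n\ge2 & 3n+1 & 3n & 2n & n(3n-2) & (n+1)(6n+1)
\end{array}
\]
The sum $W=\sum_\gamma w_\gamma$ equals $5$ for $n=1$, and
$3n^2+6n+1=3\xi^2-2$ for $n\ge2$. In both cases
\begin{equation}\label{eq:value}
 \xi W/C=R_\xi .
\end{equation}
The earnings of one frequency will be expressed through the functions
\[
 g_\gamma(p,q)=\bigl(\min(1+\gamma,p)-\gamma q\bigr)^+
 +n\bigl(\min(1+\gamma,q)-\gamma p\bigr)^+ .
\]

\begin{lemma}\label{lem:two-var}
If $1\le p\le2$ and $0\le q\le p$, then
$\sum_{\gamma\in\Gamma}w_\gamma g_\gamma(p,q)\le C$.
\end{lemma}

\begin{proof}
Cut the domain along the lines $p=\frac32,\frac74$ and $q=1,\frac32,\frac74$. On
each of the resulting rectangles and triangles, every minimum in the definition of
$g_\gamma$ is an affine function, so $g_\gamma$ is convex there. It is therefore
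enough to check the corners, that is, the points with
$p\in\{1,\frac32,\frac74,2\}$, $q\in\{0,1,\frac32,\frac74,2\}$ and $q\le p$. Since
$g_\gamma(p,0)$ is nondecreasing in $p$, among the corners with $q=0$ only $(2,0)$
matters. The table lists the eleven remaining points. Its last two columns give
$C-\sum_\gamma w_\gamma g_\gamma(p,q)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|cc}
(p,q) & g_0 & g_{1/2} & g_{3/4} & g_1 & n=1 & n\ge2\\ \hline
(2,0) & 1 & \frac32 & \frac74 & 2 & 0 & 0\\
(1,1) & n+1 & \frac12(n+1) & \frac14(n+1) & 0 & 1 & n(n+1)\\
(\frac32,1) & n+1 & 1+\frac14n & \frac34 & \frac12 & 0 & \frac14n(3n-2)\\
(\frac74,1) & n+1 & 1+\frac18n & 1 & \frac34 & 0 & \frac18n(3n-4)\\
(2,1) & n+1 & 1 & 1 & 1 & 0 & 0\\
(\frac32,\frac32) & n+1 & \frac34(n+1) & \frac38(n+1) & 0 & 0 & 0\\
(\frac74,\frac32) & n+1 & \frac34+\frac58n & \frac58+\frac3{16}n & \frac14 & 0 & 0\\
(2,\frac32) & n+1 & \frac34+\frac12n & \frac58 & \frac12 & 0 & \frac12n\\
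(\frac74,\frac74) & n+1 & \frac58(n+1) & \frac7{16}(n+1) & 0 & \frac12 & \frac14n(n+1)\\
(2,\frac74) & n+1 & \frac58+\frac12n & \frac7{16}+\frac14n & \frac14 & \frac12 & \frac14n(n+3)\\
(2,2) & n+1 & \frac12(n+1) & \frac14(n+1) & 0 & 1 & n(n+1)
\end{array}
\]
All entries in these two columns are nonnegative.
\end{proof}

The points $(2,0)$, $(2,1)$ and $(\frac32,\frac32)$, where equality holds,
correspond to the private, owned and symmetric frequencies of our algorithm.

Now let $M\ge2$ be an integer and $T=2M$. Given sets $F^c_{t,k}$ for $t\le T$, we
define for real $\kappa\in[1,M]$ and $\gamma\in\Gamma$
\[
 F^c(\kappa,\gamma)=F^c_{t,k},\qquad\text{where } k=\ceil{\kappa}
 \text{ and } t=\ceil{\kappa}+\ceil{\gamma\kappa}.
\]

\begin{lemma}\label{lem:integral}
If finite sets $F^c_{t,k}$, $t\le T$, satisfy {\rm(F2)}, then
\[
 \sum_{c\in[\xi]}\sum_{\gamma\in\Gamma}w_\gamma
 \int_1^M|F^c(\kappa,\gamma)|\,\frac{d\kappa}{\kappa^2}
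 \;\le\;C\int_1^\infty|U_{\tau+2}|\,\frac{d\tau}{\tau^2}.
\]
\end{lemma}

\begin{proof}
Both sides are sums over frequencies, so we compare the contributions of a single
frequency $f$. Call $(c,\kappa,\gamma)$ a \emph{use} if $f\in F^c(\kappa,\gamma)$.
We may assume that there is at least one use. Let $s$ be the infimum of
$(1+\gamma)\kappa$ over all uses. Let $x_c$ be the infimum of $\kappa$ over the
uses with class $c$, and $x_c=\infty$ if there are none. Rename the classes so
that $x_1\le x_2\le\dots\le x_\xi$, and put $p=s/x_1$ and $q=s/x_2$. Since
$\kappa\le(1+\gamma)\kappa\le2\kappa$, we have $1\le x_1\le s\le2x_1$. Thus
$1\le p\le2$ and $0\le q\le p$.

If $(c,\kappa,\gamma)$ and $(c',\kappa',\gamma')$ are uses and $c\ne c'$, then
$\kappa'>\gamma\kappa$. Otherwise we would have
$\ceil{\kappa}+\ceil{\kappa'}\le\ceil{\kappa}+\ceil{\gamma\kappa}$, contradicting
(F2). Consequently every use $(c,\kappa,\gamma)$ satisfies
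\[
 \kappa\ge x_c,\qquad (1+\gamma)\kappa\ge s,\qquad
 \gamma\kappa\le x_{c'}\ \text{ for all }c'\ne c .
\]
In terms of $z=s/\kappa$, this gives
\[
 \gamma q\le z\le\min(1+\gamma,p)\quad\text{if }c=1,\qquad\quad
 \gamma p\le z\le\min(1+\gamma,q)\quad\text{if }c\ne1 .
\]
Since $d\kappa/\kappa^2=|dz|/s$, the contribution of $f$ to the left-hand side is
at most $\frac1s\sum_\gamma w_\gamma g_\gamma(p,q)$. By Lemma~\ref{lem:two-var},
this is at most $C/s$.

On the other hand, for every $\tau>s$ there is a use with $(1+\gamma)\kappa<\tau$.
For this use $\ceil{\kappa}+\ceil{\gamma\kappa}<\tau+2$, so $f\in U_{\tau+2}$. The
contribution of $f$ to the right-hand side is therefore at least
$C\int_s^\infty d\tau/\tau^2=C/s$.
\end{proof}

We can now finish the argument. Let $1\le R<R_\xi$, and choose $M$ so large that
\begin{equation}\label{eq:M}
 R_\xi(\ln M-R)>R(\ln M+4).
\end{equation}
Let $G$ be the graph from Lemma~\ref{lem:from-alg} for $T=2M$ and $\eta=1/T$.
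Suppose that some algorithm is $R$-competitive on $G$ with additive constant
$\lambda\ge0$. For any $N\ge1$, take the random sets given by that lemma.
By~\eqref{eq:deficit} we have $\E|F^c(\kappa,\gamma)|\ge N\kappa-RN-\lambda$. So
the left-hand side in Lemma~\ref{lem:integral} has expectation at least
\[
 \xi W\,(N\ln M-RN-\lambda).
\]
By~\eqref{eq:budget} we have $\E|U_{\tau+2}|\le RN(\min(\tau,T)+2)+\lambda$. So
the right-hand side has expectation at most
\[
 C\bigl(RN(\ln T+3)+\lambda\bigr)\;\le\;C\bigl(RN(\ln M+4)+\lambda\bigr).
\]
We divide by $CN$, use~\eqref{eq:value}, and let $N\to\infty$, noting that $G$ and
$\lambda$ do not depend on $N$. The result is $R_\xi(\ln M-R)\le R(\ln M+4)$,
which contradicts~\eqref{eq:M}. This proves our lower bound.

\begin{theorem}\label{thm:lower}
For every $\xi\ge2$ and every $R<(3\xi^2-2)/(6\xi-5)$ there is a finite
triangle-free $\xi$-colorable graph on which no incremental algorithm,
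deterministic or randomized, is $R$-competitive.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absolute and Dynamic Ratios}\label{sec:other}

The layered graph also settles two variants of the problem. We begin with absolute
ratios.

\begin{theorem}
For every $\xi\ge2$, the optimal absolute ratio of deterministic incremental
algorithms for $\xi$-colorable graphs is $(\xi+1)/2$.
\end{theorem}

\begin{proof}
The upper bound is due to Chan et al.~\cite{CCYZ}. Suppose that an absolute ratio
$R<(\xi+1)/2$ is achievable. Apply Lemma~\ref{lem:from-alg} with $T=2$, $N=1$,
$\lambda=0$ and $\eta=1/(3\xi(\xi+1))$. There are $3\xi$ sets, and the sum of the
left-hand sides of~\eqref{eq:deficit} over all of them is less than $1$. So in
some outcome all the sets satisfy (F1). In this outcome we also have
$|U_1|\le R<\xi$ and $|U_2|\le2R<\xi+1$.

Since $|U_1|<\xi$, some frequency $f$ lies in $F^c_{1,1}$ for two different classes
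$c$. By (F2), the $\xi$ nonempty sets $F^c_{2,1}$ are pairwise disjoint, and none
of them contains $f$. Hence $|U_2|\ge\xi+1$, a contradiction.
\end{proof}

In the dynamic version a request may depart, at a time that is not announced in
advance, and its frequency can then be reused. The cost is the number of distinct
frequencies ever used, and $\opt$ is the least cost of an offline solution. Here
it turns out that sharing frequencies between classes does not help.

\begin{theorem}
For every $\xi\ge2$, the optimal competitive ratio of online algorithms for
dynamic frequency allocation in $\xi$-colorable graphs is $\xi$, with or without
randomization.
\end{theorem}

\begin{proof}
For the upper bound, give each class its own sequence of frequencies, and serve
each request with the first frequency of that sequence that is free at its vertex.
Each class then uses at most $\opt$ frequencies.

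For the lower bound, fix an integer $h\ge2$ and $0<\eta<1$. Put $\eps=\eta/2$,
choose $d$ with $\xi(1-\eps/h)^d\le\eta/2$, and take the graph $G(K_\xi,d)$. In
round $i=1,\dots,\xi$, issue $hN$ requests at each active vertex of $V_i$. After
all of them are served, choose $N$ requests at each of these vertices, uniformly
and independently, to stay forever, and let the others depart. By (A1), the
requests that stay can be served offline with $2N$ frequencies. The others need
only $(h-1)N$ further frequencies, reused in every round. So $\opt\le(h+1)N$.

Let $A$ be the set of all frequencies used by the algorithm. Define $\pi_i$, $Y_i$
and $F_i$ as in the proof of Lemma~\ref{lem:from-alg}, counting all frequencies
assigned in round $i$. The sets $F_1,\dots,F_\xi$ are disjoint subsets of $A$, and
\eqref{eq:split} holds with $hN$ in place of $Nk_i$ and $A$ in place of $A_T$.

Fix $j<i$, condition on everything up to the departures of round $j$, and let
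$f\in Y_j$. Each active vertex of $V_j$ fails to retain $f$ independently, with
probability $1-1/h$ if it received $f$ and $1$ otherwise. The mean of these
probabilities is at most $1-\eps/h$. By Maclaurin's inequality, the average of
their products over all $d$-element subsets is at most $(1-\eps/h)^d$. By (A2),
this bounds the probability that a given vertex $u_{i,a}$ receives $f$. As before,
it follows that $\E|F_i|\ge hN-\eta\,\E|A|$. Summing over $i$, we get
$(1+\xi\eta)\,\E|A|\ge\xi hN$. Letting $N\to\infty$ shows that the competitive
ratio is at least $\xi h/((h+1)(1+\xi\eta))$, which can be made arbitrarily close
to $\xi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Comments}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the competitive ratio of
incremental frequency allocation in $\xi$-colorable graphs for every $\xi$. They
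also show that an algorithm gains nothing from randomization, from knowing the
frequencies of the neighbors, or from looking beyond the neighborhood. We have not
tried to optimize the additive constant $4\xi$.

The graphs in our lower bounds have very large degrees, and restricted topologies
can be easier. For instance, $R_3=25/13\approx1.923$ exceeds the ratio $1.9126$
achieved in~\cite{CCYZ} on hexagonal-cell graphs, so these are strictly easier
than general $3$-colorable graphs. Their optimal ratio is still unknown. Another
natural case is that of trees, where the ratio lies between $4/3$ and $10/7$.
Theorem~\ref{thm:lower} does not cover it: the requested vertices induce a forest,
but the algorithm does not know in advance which one.

\end{document}
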